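# Exact Anderson orthogonality scaling in the Rabi-driven static Fermi polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rabi oscillations of heavy impurities in a Fermi gas were recently found to follow the power law expected from the Anderson orthogonality catastrophe (AOC). We prove this law for a static impurity with zero-range interactions and determine its scale in closed form. At weak drive, the magnetization converges to a universal function of time, temperature and detuning. The proof retains all particle-hole excitations and covers both the attractive polaron up to unitarity and the metastable repulsive polaron. Together with known results for the spin-boson model, it fixes the Rabi frequency without a free parameter. It also shows that thermal damping at weak coupling is half the spectral width, which offers an explanation for the low damping that was measured.

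---

Switching on a static scatterer leaves a Fermi sea orthogonal to its new ground state [1]. The overlap of the two evolving states decays as $C(iE_Ft)^{-\alpha}$, where $\alpha=\delta^2/\pi^2$ and $\delta$ is the phase shift at the Fermi surface [2,3]. A coherent drive switches the scatterer on and off repeatedly. Its bare Rabi frequency $\Omega_0$ is then expected to be reduced according to

$$\frac{\Omega}{\Omega_0}\propto\left(\frac{\Omega_0}{E_F}\right)^{\alpha/(2-\alpha)} .\tag{1}$$

Rautenberg, Krom *et al.* observed this behavior on both polaron branches of a $^6$Li-$^{133}$Cs mixture [4]. They also found weaker damping than any of their calculations predicted.

Existing derivations of Eq. (1) are approximate. Knap, Abanin and Demler used bosonization [5] to reach the Ohmic spin-boson model [6]. They fitted its cutoff, and supported the mapping on the repulsive branch by a heuristic argument and simulations. The coupled functional determinant approach (FDA) [4,7] omits the effect of the drive on the self-energy and takes $C$ from a numerical fit. Recent numerical work gives the residue of undriven heavy impurities [8] and the driven dynamics at equal masses [9]. We know of no controlled derivation of Eq. (1) from the microscopic Hamiltonian, and of no closed expression for $C$.

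In this Letter, we provide both. We consider a static impurity at the center of a sphere of radius $R$, with ($\hbar=k_B=1$)

$$H=H_\downarrow P_\downarrow+(H_\uparrow-\omega)P_\uparrow+\frac{\Omega_0}{2}\sigma_x .\tag{2}$$

Here $P_{\uparrow,\downarrow}$ project on the impurity states, $H_\downarrow$ describes free fermions, and $H_\uparrow$ includes a contact interaction of scattering length $a\neq0$. Thus $\delta=-\arctan k_Fa$ and $\alpha\le1/4$. Unitarity is included as $a=-\infty$.

Only the $s$-wave fermions take part. We denote their number by $N$ and set $k_F=\pi(N+\frac12)/R$, so that their level spacing at the Fermi surface is $\epsilon=2E_F/(N+\frac12)$. Initially the impurity is in $|{\downarrow}\rangle$ and the $N$ fermions are in equilibrium at temperature $T$. The observable is the magnetization $\mathcal M(t)=\langle\sigma_z(t)\rangle$.

As in the experiment, we address the attractive polaron for $a<0$ and the repulsive polaron for $a>0$. In both cases the polaron is the state in which the lowest $N$ positive-energy levels of $H_\uparrow$ are filled. Let $E_p$ be its energy relative to the free Fermi sea, $r$ its overlap with the free Fermi sea, and $\Delta=E_p-\omega$ the detuning. Our first result is the amplitude of the AOC.

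**Theorem 1.** *As $N\to\infty$ at fixed $k_Fa$, $r^2(E_F/\epsilon)^\alpha$ converges to*

$$C=4^{-\alpha}\,G\!\left(1+\tfrac\delta\pi\right)G\!\left(1-\tfrac\delta\pi\right)\exp\left\{\frac1{\pi^2}\int_0^\delta\!\left[2x^2\cot x+x(\pi-2x)\tan x\right]dx\right\},\tag{3}$$

*where $G$ is the Barnes function.*

This constant is also the amplitude of the Fermi edge, see Sec. III of the Supplemental Material (SM). At unitarity, $C=G(\frac12)G(\frac32)\simeq0.645$. The last term of the integrand makes $C$ differ between the two branches at equal $\alpha$. We use it to define the energy scale

$$\Omega_*=E_F\left(C\,\Omega_0^2/E_F^2\right)^{1/(2-\alpha)} .\tag{4}$$

Our second result is that $\Omega_*$ is the only scale left in the weakly driven system.

**Theorem 2.** *Fix $k_Fa$, $\vartheta\ge0$ and a real $\beta$. Let $\Omega_0/E_F\to0$ with $T=\vartheta\Omega_*$ and $\Delta=\beta\Omega_*$, and let $N\to\infty$ such that*

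$$\frac{\epsilon}{\Omega_*}\to0,\qquad \ln N\le\left(\frac{E_F}{\Omega_0}\right)^{1/6},\qquad \frac{T^2}{\epsilon\,\Omega_0^{2/3}E_F^{1/3}}\to0 .\tag{5}$$

*Then $\mathcal M(s/\Omega_*)$ converges, uniformly for bounded $s\geq0$, to the absolutely convergent series*

$$\mathcal M_*(s)=-1+2\sum_{k,l\ \mathrm{odd}}\frac{i^{\,l-k}}{2^{k+l}}\int\prod_{j=1}^{k+l}ds_j\,e^{i(-1)^j\beta s_j}\prod_{j<j'}\left[\frac{i\sinh\pi\vartheta(s_j-s_{j'})}{\pi\vartheta}\right]^{(-1)^{j+j'}\alpha}.\tag{6}$$

*The integral runs over $0<s_1<\dots<s_l<s$ and $s>s_{l+1}>\dots>s_{l+k}>0$. Powers take their principal values, and at $\vartheta=0$ the bracket is $i(s_j-s_{j'})$.*

The conditions (5) hold, for example, when $\epsilon=\Omega_*(\Omega_*/E_F)^{1/4}$. At $T=0$ they also admit exponentially large systems. By Theorem 2, a frequency read off from the sign changes of $\mathcal M$ is asymptotically a multiple of $\Omega_*$. This proves Eq. (1) at fixed $T/\Omega_*$ and $\Delta/\Omega_*$, and shows that temperature and detuning enter only through these two ratios.

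The proof, given in the SM, compares the full time evolution with that of a spin-boson model. Near the Fermi surface, the overlaps between eigenstates of $H_\uparrow$ and $H_\downarrow$ agree in operator norm with the matrix elements of a bosonic displacement operator. Off-resonant states and decay into the bound state then cause errors at a rate of at most $(\Omega_0/E_F)^{4/3}E_F\ln N$, up to a constant. For $\alpha\le1/4$ this rate is much smaller than $\Omega_*$.

Equation (6) is the known series for the Ohmic spin-boson model in its scaling limit, with Kondo parameter $\alpha/2$ [6,10]. Results for that model therefore carry over with no adjustable cutoff. At $T=\Delta=0$, Lesage and Saleur obtained the frequency and damping of the leading oscillation from integrable field theory [11]. The relation of their energy scale to the bare coupling is given in Ref. [12]. With $\zeta=\alpha/(2-\alpha)$ and $\Gamma[x]$ the Gamma function, these results read

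$$\Omega=W(1+\cos\pi\zeta),\qquad\Gamma=W\sin\pi\zeta,\qquad W=\frac{\Gamma[\frac{1-\zeta}2]}{\sqrt\pi\,\Gamma[1-\frac\zeta2]}\left(\frac{\Gamma[1-\frac\alpha2]}{2}\right)^{1+\zeta}\Omega_* .\tag{7}$$

We take Eq. (7) from this literature; neither theorem depends on it. Combined with Eq. (3), it gives

$$\Omega/\Omega_0\simeq0.82\,(\Omega_0/E_F)^{1/7}\quad\text{at unitarity},$$

$$\Omega/\Omega_0\simeq0.91\,(\Omega_0/E_F)^{0.088}\quad\text{at }1/(k_Fa)=-0.32 .$$

The coupled FDA gives the same form as Eq. (7), but with $W_{\rm FDA}=(\Gamma[1-\alpha]/4)^{1/(2-\alpha)}\Omega_*$ [4,7]. The ratio $W/W_{\rm FDA}$ is $1+\frac12\alpha\ln2+O(\alpha^2)$ and reaches about $1.095$ at unitarity. That approximation therefore does not become exact as the drive vanishes.

The difference is larger for thermal damping. The undriven line has half width $\Gamma_0=\pi\alpha T$ in the scaling regime. For $\alpha\to0$ at fixed $\Gamma_0/\Omega_*$ and $\Delta=0$, Eq. (6) reduces exactly to a Bloch equation (SM, Sec. V B), with

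$$\Gamma=\Gamma_0/2,\qquad \Omega^2=\Omega_*^2-\Gamma_0^2/4 .\tag{8}$$

The pole fitting of Ref. [4] gives $\Gamma=\Gamma_0$ and $\Omega^2=\Omega_*^2-\Gamma_0^2$ in the same limit. The reason is that the Green's function is an averaged amplitude, whereas the magnetization is an averaged probability. Equation (8) is familiar for dissipative two-level systems [6,10], and a kinetic description of mobile polarons was given in Ref. [13].

At first order in $\alpha$ and general $\Omega/T$, pole fitting overestimates the damping by the factor $1+\operatorname{sech}(\Omega/2T)$. For $T=0.25E_F$, this factor is $1.9$ at $\Omega=0.2E_F$ and $1.3$ at $\Omega=E_F$. At the same order, the true damping reaches $\Gamma_0$ at $\Omega\simeq3.8\,T$. Reference [4] indeed reports overestimated damping at weak drive, and agreement with the spectral width for drives near $E_F$. The experiment lies outside the asymptotic regime, so this comparison is qualitative.

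In summary, the AOC scaling of Rabi oscillations holds exactly for a static zero-range impurity on both measured branches, with the scale given by Eqs. (3) and (4). Our proof does not treat recoil, the attractive branch at $a>0$, or the limit $N\to\infty$ taken before $\Omega_0\to0$. Its error constants are not optimized for present drive strengths. Equation (6) provides a parameter-free reference against which the effects of finite mass and finite drive can be measured.

---

# Supplemental Material

## I. Theoretical description

This Section fixes the notation and states the error bound behind Theorem 2. We set $E_F=1$, $N_*=N+\frac12$ and $\nu=-\delta/\pi$, and take $N$ large. The constants $K$, and those implied by $O(\cdot)$, depend only on $k_Fa$ and may change from line to line.

### A. Undriven impurity

Radial wave functions vanish at $R$. At the origin they obey $u(0)=0$ for $\downarrow$ and $u'(0)=-u(0)/a$ for $\uparrow$. The positive levels, labeled by $i,j\ge1$, are

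$$E^\downarrow_j=\frac{j^2}{N_*^2},\qquad E^\uparrow_i=\frac{x_i^2}{N_*^2},\qquad x_i=i+\nu_i,\qquad\nu_i=\frac1\pi\arctan\frac{k_Fa\,x_i}{N_*}.\tag{S1}$$

For $a>0$ there is also a bound state, with energy $E_b\to-(k_Fa)^{-2}$.

Each $\nu_i$ has the sign of $\nu$, and $|\nu_i|\le\frac12$. As a function of real $i$, it has first derivative $O(N^{-1})$ and second derivative $O(N^{-2})$. With $d_i=|i-N_*|$, this gives $|\nu_i-\nu|\le Kd_i/N$. Green's identity gives the single-particle overlaps

$$O_{ij}=w_i\,\frac{\sin\pi\nu_i}{\pi}\,\frac{2j}{x_i^2-j^2},\qquad w_i=1+O(1/N).\tag{S2}$$

A configuration is a set $I$ of $N$ occupied positive levels. We use $I$ for $\uparrow$ and $J$ for $\downarrow$. Their overlap is the minor $\det O_{IJ}$, and $r$ is its value for $I=J=\{1,\dots,N\}$.

Let $\xi_i=+1$ for the particles of $I$ (occupied $i>N$), $\xi_i=-1$ for its holes (empty $i\le N$), and $\xi_i=0$ otherwise. Define $\eta_j$ likewise for $J$. Then

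$$\sum_i\xi_i=0,\qquad\ell(I):=\sum_id_i|\xi_i|\in\mathbb N_0,\qquad\Big(\sum_i|\xi_i|\Big)^2\le4\ell(I).\tag{S3}$$

Let $\mu$ be the value of $E_i^\uparrow$ at $i=N_*$, and $e_i=|E_i^\uparrow-\mu|$. Factoring the difference of squares gives $e_i\ge\epsilon d_i/3$ and $e_i=\epsilon d_i[1+O(d_i/N)]$. The excitation energy $E(I)=\sum_ie_i|\xi_i|$ therefore obeys

$$E(I)\ge\epsilon\ell/3,\qquad|E(I)-\epsilon\ell|\le K(\epsilon\ell)^2 .\tag{S4}$$

The same bounds hold for $\downarrow$.

### B. Spin-boson model

Continue the Fermi sea to $j=-\infty$. The operators $b_n=n^{-1/2}\sum_jc_j^\dagger c_{j+n}$ are then canonical bosons, and the configurations form an orthonormal basis of their Fock space, on which $\sum_nn\,b_n^\dagger b_n=\ell$. This is the standard boson-fermion correspondence. With $h_N=\sum_{n\le N}1/n$, we define

$$H_B=\epsilon\sum_nn\,b_n^\dagger b_n+\Delta P_\uparrow+\frac{\Omega_B}2(V\sigma_++V^\dagger\sigma_-),\tag{S5}$$

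$$V=\exp\Big[\nu\sum_{n\le N}\frac{b_n^\dagger-b_n}{\sqrt n}\Big],\qquad\Omega_B=r\,e^{\alpha h_N/2}\,\Omega_0 .$$

This is the Ohmic spin-boson model in the polaron frame. Theorem 1 implies $\Omega_B\le K\Omega_0$. We denote its magnetization by $\mathcal M_B$.

**Theorem 3.** *Let $\Omega_0$ be sufficiently small and $\Lambda=\Omega_0^{2/3}$. Suppose $\epsilon\le\Lambda$ and $|\Delta|\le\Lambda/20$. Start both models in $|J,\downarrow\rangle$, with $\epsilon\ell(J)\le\Lambda/20$. Then, for all $t\ge0$,*

$$|\mathcal M(t)-\mathcal M_B(t)|\le K\left(\Omega_0^{1/3}+\Omega_0^{4/3}\,t\ln N\right).\tag{S6}$$

We call a configuration *soft* if $\ell\le M:=\lfloor\Lambda/\epsilon\rfloor$. For small $\Omega_0$ we have $1\le M\le N/20$. Also $M/N=O(\Lambda)$ and $N\Lambda=O(M)$.

## II. AOC prefactor

Here we prove Theorem 1. We start from a product formula of the type used in Refs. [14,15]; Ref. [15] derived the exponent of the ground-state overlap from it.

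The function $f(E)=k\cot kR-1/a$, with $k=k_F\sqrt E$, has its zeros at the $\uparrow$ levels and its poles at the $\downarrow$ levels. Normalizing the eigenfunctions gives

$$O_{ij}^2=\left|\frac{\operatorname{Res}_{E_j^\downarrow}f}{f'(E_i^\uparrow)}\right|\frac1{(E_i^\uparrow-E_j^\downarrow)^2}.$$

Write $f=f_>\prod_{l\le N}(E-E_l^\uparrow)/(E-E_l^\downarrow)$. In $r^2$, the explicit product cancels the squared Cauchy determinant and leaves $\prod_{i\le N}f_>(E_i^\downarrow)/f_>(E_i^\uparrow)$. Since $f$ is a ratio of entire functions of order $1/2$, Hadamard factorization yields

$$r^2=\prod_{i\le N}\left[\frac{E_i^\downarrow-E_b}{E_i^\uparrow-E_b}\right]^{\theta(a)}\prod_{i\le N<j}(1-y_{ij}),\qquad y_{ij}=\frac{\nu_i\nu_j(2i+\nu_i)(2j+\nu_j)}{(j^2-i^2)(x_j^2-x_i^2)},\tag{S7}$$

where $\theta$ is the step function.

We compare the double product with

$$\prod_{i\le N<j}\Big[1-\frac{\alpha}{(j-i)^2}\Big]=\prod_{n\ge1}\Big(1-\frac\alpha{n^2}\Big)^{\min(n,N)}=G(1+\nu)G(1-\nu)N^{-\alpha}[1+o(1)].$$

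The last step uses the Weierstrass product of $G$. The difference $y_{ij}-\alpha/(j-i)^2$ is $O(1/[N(j-i)])$ for $j\le2N$, and $O(j^{-2})$ for $j>2N$. The logarithm of the ratio of the two products is thus a dominated Riemann sum. With $\nu(k)=\pi^{-1}\arctan(k_Fa\,k)$, it tends to

$$-\int_0^1\!dk\int_1^\infty\!dq\left[\frac{4kq\,\nu(k)\nu(q)}{(q^2-k^2)^2}-\frac\alpha{(q-k)^2}\right]=\alpha\ln2-\mathcal J,$$

$$\mathcal J=\int_0^1\!dE\int_1^\infty\!dE'\,\frac{\nu(\sqrt E)\,\nu(\sqrt{E'})-\alpha}{(E'-E)^2}.$$

Put $\phi=|\delta|$. For $a>0$, the logarithm of the first product in Eq. (S7) tends to

$$-\int_0^1\frac{\nu(\sqrt E)\,dE}{E+(k_Fa)^{-2}}=-\frac2\pi\int_0^\phi x\tan x\,dx .$$

Since $\epsilon\simeq2/N$, we obtain

$$r^2\epsilon^{-\alpha}\to G(1+\nu)G(1-\nu)\exp\Big[-\mathcal J-\frac{2\theta(a)}\pi\int_0^\phi x\tan x\,dx\Big].\tag{S8}$$

It remains to evaluate $\mathcal J$. Integrating by parts in both energies, with the phase shifts as new variables, gives

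$$\pi^2\mathcal J=\phi\int_0^\phi\!dx\,\ln\Big(1-\frac{\tan^2x}{\tan^2\phi}\Big)+\int_0^\phi\!dx\int_\phi^{\pi/2}\!dy\,\ln\frac{\tan^2y-\tan^2x}{\tan^2y-\tan^2\phi}.$$

Now use $\tan^2y-\tan^2x=\sin(y-x)\sin(y+x)/(\cos^2x\cos^2y)$, and let $\mathcal L(x)=\int_0^x\ln(2\sin y)\,dy$. Then

$$\pi^2\mathcal J=2\phi\mathcal L(\phi)-2\phi^2\ln\sin\phi+\phi\mathcal L(2\phi)-\int_0^{2\phi}\!\mathcal L(x)\,dx+(\pi-2\phi)\big[\phi\ln(2\cos\phi)+\mathcal L(\tfrac\pi2-\phi)\big].$$

This expression vanishes as $\phi\to0$. By the identity $\mathcal L(2\phi)=2\mathcal L(\phi)-2\mathcal L(\frac\pi2-\phi)$, its derivative is

$$\pi^2\,\frac{d\mathcal J}{d\phi}=4\phi\ln2-2\phi^2\cot\phi-\phi(\pi-2\phi)\tan\phi .$$

Integrating and inserting into Eq. (S8) gives Eq. (3) for both signs of $a$. At unitarity, $\nu(k)$ is constant and $\mathcal J=0$, which agrees with the integral up to $\phi=\pi/2$. ∎

## III. Overlaps near the Fermi surface

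That individual low-energy form factors reduce to bosonic matrix elements is known [16]. Time evolution requires more, namely agreement in operator norm on a space whose dimension diverges. This Section establishes it.

**Lemma 1.** *As matrices indexed by soft $I$ and $J$,*

$$\big\|\det O_{IJ}-r\,e^{\alpha h_N/2}\langle I|V|J\rangle\big\|\le K\Lambda\ln N .$$

*Bosonic matrix elements.* Define $g_i^\pm=\prod_{l<i}(1\pm\nu/l)$ and

$$Y_{ij}=\frac{\nu\,g_i^+g_j^-}{i-j+\nu}.$$

Write $(1-z)^{\mp\nu}=\sum_np_n^\pm z^n$, and set $Y_{0j}=Y_{i0}=0$. Substitution gives $Y_{ij}-Y_{i-1,j-1}=p^+_{i-1}p^-_{j-1}$. Summing along diagonals shows that $Y=(1-S)^{-\nu}(1-S^\dagger)^\nu$, where $S$ shifts level $j$ to $j+1$. This is a case of the Duduchava-Roch formula [17].

In the $N$-particle action of $Y$, the generator $S^{\dagger n}$ becomes $\sqrt n\,b_n$. The right factor only lowers $\ell$, and so does the adjoint of the left factor. For soft states the band bottom is therefore never involved, and

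$$\det Y_{IJ}=\langle I|e^{\nu\sum b_n^\dagger/\sqrt n}\,e^{-\nu\sum b_n/\sqrt n}|J\rangle=e^{\alpha h_N/2}\langle I|V|J\rangle .\tag{S9}$$

*Ratio of determinants.* Both $\det O_{IJ}$ and $\det Y_{IJ}$ are Cauchy determinants. Introduce

$$A_{ii'}=\ln\frac{x_i-x_{i'}}{i-i'}+\ln(x_i+x_{i'}),\qquad B_{jj'}=\ln(j+j'),$$

$$L_{ij}=\ln(x_i+j),\qquad Z_{ij}=\ln\frac{i-j+\nu_i}{i-j+\nu},$$

with $A_{ii}$ defined by continuity. The logarithm of $\det O_{IJ}/\det Y_{IJ}$ is

$$\sum_{i\in I}\ln\frac{w_i\sin\pi\nu_i}{\pi\nu g_i^+}+\sum_{j\in J}\ln\frac{2j}{g_j^-}+\sum_{i<i'\in I}A_{ii'}+\sum_{j<j'\in J}B_{jj'}-\sum_{I\times J}(L_{ij}+Z_{ij}).$$

Expanding around the ground states, this equals $\ln r+F(I,J)$, with

$$F=u\cdot\xi+v\cdot\eta+\tfrac12\xi A\xi+\tfrac12\eta B\eta-\xi(L+Z)\eta,\tag{S10}$$

$$u_i=\ln\frac{w_i\sin\pi\nu_i}{\pi\nu g_i^+}-\frac{A_{ii}}2+\sum_{l\le N}(A_{il}-L_{il}-Z_{il}),$$

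$$v_j=\ln\frac{2j}{g_j^-}-\frac{B_{jj}}2+\sum_{l\le N}(B_{jl}-L_{lj}-Z_{lj}).$$

*Multiplier norm.* Let $\|F\|_S$ be the norm of entrywise multiplication by $F$, acting on matrices with the operator norm. This Schur multiplier norm is submultiplicative. If $F(I,J)=\langle f_I,g_J\rangle$ for Hilbert-space vectors $f_I$ and $g_J$, then $\|F\|_S\le\sup\|f_I\|\,\sup\|g_J\|$. In particular, a function of $I$ alone or of $J$ alone is bounded by its supremum.

We claim that $\|F\|_S\le K(M/N)\ln N$. Only indices with $d\le M$ occur in $\xi$ and $\eta$. If at least one of $i,j$ lies in this window, then

$$|Z_{ij}|\le\frac{K\,d_i}{N(1+|i-j|)} .\tag{S11}$$

We treat the terms of Eq. (S10) in four groups.

(i) *Linear terms.* The parts of $u_i$ and $v_i$ outside the sums differ from their values at $i=N$ by $O(d_i/N)$. So do the sums of $A-L$ and $B-L$, because each summand has derivative $O(N^{-2})$. By Eq. (S11), $\sum_lZ_{il}=O(d_i\ln N/N)$.

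For $\sum_l(Z_{lj}-Z_{lN})$, use Eq. (S11) when $d_l\le2d_j+2$. For the remaining $l$,

$$|Z_{lj}-Z_{lN}|\le K|\nu_l-\nu|\,\frac{d_j}{d_l^2}\le\frac{Kd_j}{Nd_l}.$$

Both ranges contribute $O(d_j\ln N/N)$. Hence $|u_i-u_N|+|v_i-v_N|\le Kd_i\ln N/N$. By Eq. (S3), the linear terms are $O(M\ln N/N)$.

(ii) *The first term of $A$.* Its entries are $O(1/N)$. By Eq. (S3), it contributes $O(M/N)$.

(iii) *The rest of $A$, and $B$ and $L$.* These have the form $\ln(2N_*+y+y')$, with $y=O(d_i)$ and $y'=O(d_j)$. Put $U=y/(2N_*+y)$ and $U'=y'/(2N_*+y')$. Up to functions of one variable, which cancel because $\sum\xi=\sum\eta=0$, this logarithm equals

$$\ln(1-UU')=-\sum_{k\ge1}(UU')^k/k .$$

Each term factorizes, and $\sum_i|\xi_i||U_i|^k\le K2^{-k}M/N$. The multiplier norm is therefore $O(M^2/N^2)$.

(iv) *The term $\xi Z\eta$.* The vectors $(\sqrt{d_i}\,\xi_i)$ and $(\sqrt{d_j}\,\eta_j)$ have norm at most $\sqrt M$. From $d_i\le\sqrt{d_id_j}+|i-j|$ and Eq. (S11),

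$$\frac{|Z_{ij}|}{\sqrt{d_id_j}}\le\frac KN\left[\frac1{1+|i-j|}+\frac1{\sqrt{d_id_j}}\right].$$

On the window, both matrices in the bracket have norm $O(\ln N)$. The multiplier norm is thus $O(M\ln N/N)$, and the claim follows.

Finally, $r\det Y_{IJ}=e^{-F}\det O_{IJ}$, and the matrix $\det O_{IJ}$ is a block of a unitary. The difference in Lemma 1 therefore has norm at most $e^{\|F\|_S}-1$. This proves the lemma for $\Lambda\ln N\le1$. Otherwise the bound is trivial, since both matrices have norm $O(1)$. ∎

*Relation to the Fermi edge.* For $J$ the ground state, Eq. (S9) gives $\sum_{\ell(I)=n}(\det Y_{IJ})^2=\Gamma[n+\alpha]/(\Gamma[\alpha]\,n!)$. Summing over $n$, the spectral weight of the branch within an energy $E$ of its threshold is asymptotically $CE^\alpha/\Gamma[1+\alpha]$, for $\epsilon\ll E\ll1/\ln N$. This is the edge whose Fourier transform is $C(it)^{-\alpha}$.

## IV. Rabi-driven impurity

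In this Section we show that the driven system stays close to the soft subspace, and deduce Theorem 3.

### A. Decay into the bound state

For $a>0$, states with the bound level filled can be resonant with the repulsive polaron. Let $c_j$ annihilate the $\downarrow$ level $j$. Let $\gamma_i$ annihilate an excitation of the $\uparrow$ level $i$, so that $\gamma_i=\sum_jO_{ij}c_j$ for $i>N$ and $\gamma_i=\sum_jO_{ij}c_j^\dagger$ for $i\le N$. With $n_b$ the occupation of the bound level, the energy above the repulsive polaron is

$$\mathcal E=\sum_ie_i\gamma_i^\dagger\gamma_i-(\mu-E_b)\,n_b .$$

Let $Q$ project on the $\uparrow$ states with $n_b=1$ and $|\mathcal E|\le\Lambda$. For $a<0$ we set $Q=0$.

**Lemma 2.** *For any normalized superposition $\psi$ of soft $\downarrow$ configurations, $\|Q\psi\|^2\le K\Lambda\ln^2N$.*

On the range of $Q$ we have $\sum_ie_i\gamma_i^\dagger\gamma_i\ge\frac12$. This remains true when $e_i$ is replaced by $\min(e_i,1)$. Let $Q_i$ be the Fock-space projector on $|\mathcal E+e_i|\le\Lambda$. Then

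$$\|Q\psi\|^2\le K\sum_i\min(d_i/N,1)\,\|Q_i\gamma_i\psi\|^2 .\tag{S12}$$

We estimate the terms with $i>N$. The hole terms follow in the same way, with $c_j^\dagger$ in place of $c_j$. Note that $c_j\psi=0$ for $j>N+M$.

*Levels with $d_i\le4M$.* We drop $Q_i$ and use $|O_{ij}|\le K/(1+|i-j|)$. The part of $\gamma_i$ with $j\le N$ has squared norm $O(1/d_i)$, and contributes $O(M/N)$ to Eq. (S12).

For the part with $N<j\le N+M$, use $\sqrt{d_i/d_j}\le1+\sqrt{|i-j|/d_j}$. It shows that the matrix $\sqrt{d_i/d_j}\,O_{ij}$ has norm $O(\ln N)$. Since $\sum_{j>N}d_j\|c_j\psi\|^2\le M$, this part contributes $O(M\ln^2N/N)$.

*Levels with $d_i>4M$.* Write

$$\gamma_i\psi=z_i\,\Phi(x_i),\qquad z_i=\frac{w_i\sin\pi\nu_i}\pi,\qquad\Phi(x)=\sum_{j\le N+M}\frac{2j}{x^2-j^2}\,c_j\psi .$$

Split these levels into dyadic shells, in which both $d_i$ and the length of the shell are comparable to $D$. On a shell, the anticommutation relations give

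$$\|\Phi\|^2+D^2\|\Phi'\|^2\le K\min(1/D,\,N/D^2).$$

Because $a$ is finite, $z_i^2\le K\min(i/N,1)$. The level spacing at $i$ is therefore at least $z_i^2/(KN)$, also near the band bottom. A given eigenvalue of $\mathcal E$ selects levels in an energy interval of width $2\Lambda$, so

$$\sum_iz_i^2\,Q_i\le K(N\Lambda+1)\le KM .$$

We combine this with the one-dimensional Sobolev inequality

$$\|Q_i\Phi(x_i)\|^2\le K\int_{\rm shell}\left(D^{-1}\|Q_i\Phi\|^2+D\|Q_i\Phi'\|^2\right)dx .$$

A shell then contributes $O(M/N)$ to Eq. (S12) if $D\le N$, and $O(MN/D^2)$ otherwise. The sum over shells is $O(M\ln N/N)$. ∎

### B. Proof of Theorem 3

Write $H=H_0+\frac12\Omega_0\sigma_x$, with energies measured from the free Fermi sea. Let $\Pi$ project on the soft states of both spins, with the bound level empty, and let $\bar Q=1-\Pi-Q$.

The initial state $\psi$ is an eigenstate of $H_0$. By Eq. (S4), its energy satisfies $0\le E\le\Lambda/15$ for small $\Omega_0$. By the same equation and the definition of $Q$, we have $|H_0-E|\ge\Lambda/5$ on the range of $\bar Q$.

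Let $H_\Pi=\Pi H\Pi$ and $\varphi(t)=e^{-iH_\Pi t}\psi$. Duhamel's formula gives

$$\|e^{-iHt}\psi-\varphi(t)\|=\frac{\Omega_0}2\left\|\int_0^te^{iHt'}(Q+\bar Q)\,\sigma_x\varphi(t')\,dt'\right\| .$$

By Lemma 2, the $Q$ term is at most $K\Omega_0t\sqrt\Lambda\ln N$.

For the $\bar Q$ term, set $X=(H_0-E)^{-1}\bar Q\sigma_x$, so that $\|X\|\le5/\Lambda$. Differentiation gives

$$e^{iHt}\bar Q\sigma_x\varphi=-i\,\partial_t\big(e^{iHt}X\varphi\big)-e^{iHt}\Big[\frac{\Omega_0}2\sigma_xX\varphi-X(H_\Pi-E)\varphi\Big].$$

The norm $\|(H_\Pi-E)\varphi\|$ is conserved, and initially it is at most $\Omega_0/2$. Therefore

$$\|e^{-iHt}\psi-\varphi(t)\|\le K\left[\frac{\Omega_0}\Lambda+\frac{\Omega_0^2\,t}\Lambda+\Omega_0t\sqrt\Lambda\,\ln N\right].\tag{S13}$$

The same argument applies to $H_B$, with $Q=0$.

We identify the soft subspaces of the two models through their configurations, which preserves $\sigma_z$. By Eq. (S4) and Lemma 1,

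$$\|\Pi H\Pi-\Pi H_B\Pi\|\le K(\Lambda^2+\Omega_0\Lambda\ln N).$$

The two projected evolutions differ by at most $t$ times this bound. Adding the three errors and inserting $\Lambda=\Omega_0^{2/3}$ gives Eq. (S6). ∎

## V. Scaling limit and damping

We now prove Theorem 2 and derive the statements on thermal damping.

### A. Proof of Theorem 2

*Reduction to the spin-boson model.* For $t=s/\Omega_*$ and $\alpha\le1/4$, we have $t\le Ks\,\Omega_0^{-8/7}$. Under the conditions (5), the right side of Eq. (S6) is therefore at most $K(\Omega_0^{1/3}+s\,\Omega_0^{1/42})$. This completes the reduction at $T=0$.

For $\vartheta>0$ we compare the two Gibbs states. Both partition functions are at least one. We use Eq. (S4) and the bound $\prod_n(1-e^{-nx})^{-1}\le e^{\pi^2/6x}$. In either model, the configurations with $\epsilon\ell>\Lambda/20$ then have total probability at most

$$\exp\Big(-\frac{\Lambda}{120\,T}+\frac{\pi^2T}\epsilon\Big),$$

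which tends to zero by (5). On the remaining configurations, the Boltzmann factors of the two models have ratio $e^{O(\Lambda^2/T)}\to1$. Averaging Eq. (S6) gives $\mathcal M-\mathcal M_B\to0$.

*Limit of each order.* Expand $\mathcal M_B$ in $\Omega_B$. A term of order $k+l=2n$ contains the thermal average of $2n$ displacement operators. Their charges are $q_j=(-1)^j$, and their times are ordered as in Eq. (6). The average equals

$$\exp\Big[\alpha\sum_{j<j'}q_jq_{j'}\,\mathcal Q(t_j-t_{j'})\Big],$$

$$\mathcal Q(t)=\sum_{p\le N}\frac1p\Big[(1-\cos p\epsilon t)\coth\frac{p\epsilon}{2T}+i\sin p\epsilon t\Big].$$

At $T=0$, summation by parts gives $\mathcal Q=h_N+\ln(1-e^{-i\epsilon t})+O(1/|t|)$ for $|\epsilon t|\le\pi$. The thermal correction is a Riemann sum. Hence, for $s\ne0$,

$$\tilde{\mathcal Q}(s):=\mathcal Q(s/\Omega_*)-h_N-\ln\frac\epsilon{\Omega_*}\ \longrightarrow\ \ln\frac{i\sinh\pi\vartheta s}{\pi\vartheta}.$$

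Since $\sum_{j<j'}q_jq_{j'}=-n$, the subtracted constants combine with $(\Omega_B/\Omega_*)^{2n}$ to give $(r^2\epsilon^{-\alpha}/C)^n$. This factor tends to one by Theorem 1. The remaining weight

$$\mathcal D=\exp\Big[\alpha\sum_{j<j'}q_jq_{j'}\tilde{\mathcal Q}(s_j-s_{j'})\Big]$$

converges almost everywhere to the pair product in Eq. (6).

*Uniform bound.* We use the conditioning and Cauchy-determinant method for Coulomb gases [18]. Temperature can only decrease $|\mathcal D|$, because it enters through the factors

$$\exp\Big[-\frac\alpha{2p}\coth\frac{p\epsilon}{2T}\,\Big|\sum_jq_je^{ip\epsilon t_j}\Big|^2\Big].$$

Therefore $\int_{[0,s]^{2n}}|\mathcal D|\le(\epsilon/\Omega_*)^{n\alpha}\,\mathcal I[\kappa_N]$, where

$$\mathcal I[\kappa]=\int_{[0,s]^{2n}}e^{-\sum_{j<j'}q_jq_{j'}\kappa(s_j-s_{j'})},\qquad\kappa_N(s)=\alpha\sum_{p\le N}\frac{\cos(p\epsilon s/\Omega_*)}p .$$

If $\kappa$ is the smooth covariance of a centered Gaussian field $\chi$, then

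$$\mathcal I[\kappa]=\mathbb E\,\Big|\int_0^se^{i\chi(s')+\kappa(0)/2}\,ds'\Big|^{2n}.$$

By Jensen's inequality, adding a cosine with a positive coefficient to $\kappa$ cannot decrease $\mathcal I$. The derivative of $\mathcal I$ at $\kappa_N$ in the direction $\kappa_\infty-\kappa_N$ is thus a convergent sum of nonnegative terms. Since $\mathcal I$ is convex, $\mathcal I[\kappa_N]\le\mathcal I[\kappa_\infty]$.

Now $\kappa_\infty(s)=-\alpha\ln|2\sin(\epsilon s/2\Omega_*)|$. By Cauchy's identity, the integrand of $\mathcal I[\kappa_\infty]$ is the modulus of an $n\times n$ determinant, raised to the power $\alpha$. Its entries are $1/[2\sin(\epsilon(s_j-s_{j'})/2\Omega_*)]$, with $j$ even and $j'$ odd. Expanding the determinant and using $\alpha\le1$ gives, for $\epsilon s/\Omega_*\le\pi$,

$$(\epsilon/\Omega_*)^{n\alpha}\,\mathcal I[\kappa_N]\le n!\,(Ks^{2-\alpha})^n .\tag{S14}$$

Here $K$ can be chosen independent of $\alpha\le1/4$.

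The majorant of $|\mathcal D|$ is symmetric under permutations of equal charges. The domain in Eq. (6) orders these charges within each of its two time sequences, so it carries at most a fraction $4^n/(n!)^2$ of the integral. There are $n$ pairs $(k,l)$ at order $2n$. That order is therefore bounded by $n(Ks^{2-\alpha})^n/n!$, which is summable.

Replacing $\alpha$ by $2\alpha$ in Eq. (S14) bounds $\int|\mathcal D|^2$. The weights are thus uniformly integrable and converge in $L^1$. Limit, integrals and sum may be interchanged, uniformly for bounded $s$. ∎

### B. Thermal damping

Set $\beta=0$ in Eq. (6), and let $\alpha\to0$ with $\pi\alpha\vartheta=\Gamma_0/\Omega_*=:g$ fixed. The bounds of Sec. V A are uniform in this limit. The pair product tends to

$$\exp\Big[g\sum_{j<j'}q_jq_{j'}|s_j-s_{j'}|\Big]=\exp\Big[-g\int ds'\Big(\sum_jq_j\,\theta(s'-s_j)\Big)^2\Big].$$

The integral on the right is the time during which the spins of bra and ket differ. The limiting series is therefore the expansion in the drive of the Bloch equations with pure dephasing rate $g$. These give

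$$\mathcal M_*''+g\,\mathcal M_*'+\mathcal M_*=0,$$

whose characteristic roots yield Eq. (8) for $g<2$. In the same limit, the coupled Green's function has self-energy $-i\Gamma_0$. Its poles solve $E(E+i\Gamma_0)=\Omega_*^2/4$, and their widths add up to $\Gamma_0$.

The interpolation quoted in the main text is a result of first-order perturbation theory in $\alpha$. The golden-rule damping of the spin-boson model is [10]

$$\Gamma=\frac{\pi\alpha}4\,\Omega\coth\frac\Omega{2T}.$$

The undriven self-energy has $-\operatorname{Im}\Sigma(E)=\pi\alpha E/(1-e^{-E/T})$. Pole fitting evaluates it at $E=\pm\Omega/2$, with weight $\frac12$ for each pole, and adds the two widths:

$$\Gamma_{\rm FDA}=\frac{\pi\alpha}4\,\Omega\coth\frac\Omega{4T}.$$

Their ratio is $\Gamma_{\rm FDA}/\Gamma=1+\operatorname{sech}(\Omega/2T)$. At this order, pole fitting returns the damping of a bath at twice the actual temperature.
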